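# Maximal entropy of entangled three-level atoms and entangled cavity fields: complete swapping and its photon cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much von Neumann entropy one passage of a three-level ladder atom through a cavity can create between an entangled pair of atoms and an entangled pair of cavities. The states previously studied in this arrangement give at most $\ln 6$. We optimize over all interaction times and all pure initial states with mean photon number at most $\bar n$. For equal couplings and every detuning outside a countable set, we prove that the optimum is $\ln 9-(1+o(1))/(81\bar n^2)$ as $\bar n\to\infty$. The value $\ln 9$ means complete entanglement swapping. It is never attained for $g_1\le g_2$, but it is attained exactly at resonance for generic $g_1$ slightly above $g_2$. For $1\ll\bar n\ll\delta^2/g^2$ the optimum tends instead to $\ln5$. We also find all detunings at which the entropy of the previously studied states is periodic.

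## 1. Introduction

When atoms and light share a pure state, the von Neumann entropy of either part measures their entanglement [1]. It has long been used for this purpose in the Jaynes–Cummings model [2,3]. Following the swapping scheme of dSouza et al. [4], Qiang, Cardoso and Zhang [5] calculated it for two entangled three-level atoms and two entangled cavities, with one atom crossing one cavity. Their initial states contain two atomic levels and the photon numbers 0 and 2. The resulting atomic density matrix has at most six nonzero eigenvalues, so its entropy is at most $\ln 6$. From plots they inferred a period proportional to the detuning, for which they found no formula, and a maximum that decreases with the detuning.

Later papers followed the entropy of chosen states in related two-atom models [6–8]. For a two-level atom, Karri et al. [9] recently identified fields that sustain maximal entanglement, and Low et al. [10] studied the entanglement averaged over inputs. Exact qubit–oscillator swaps are available with control sequences [11]. The largest entanglement that a single unitary can create with local ancillas has been studied for finite-dimensional gates [12–14].

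To our knowledge, this largest value has not been determined for the three-level interaction. In particular, it was not known whether the dimensional bound $\ln9$ can be approached, or at what cost in photons. We answer both questions, with the sharp constant.

Section 2 recalls the model. Section 3 gives the reduced state for arbitrary inputs and proves the main result. Section 4 discusses the couplings, the photon statistics, the detuning and the period. Section 5 concludes. All logarithms are natural.

## 2. Overview of the model

We use the full microscopic Hamiltonian [5,15], with $\hbar=1$, $g_1,g_2>0$ and $\delta\ge0$:

$$
H_I(t)=g_1\hat a|e\rangle\langle f|e^{-i\delta t}+g_2\hat a|f\rangle\langle g|e^{i\delta t}+\text{h.c.}\tag{1}
$$

Its propagator is $e^{i\delta t|f\rangle\langle f|}U(t)$, where $U(t)=e^{-iHt}$ and $H=\delta|f\rangle\langle f|+H_I(0)$. The first factor acts on the atom alone and does not affect the entropy, so we drop it.

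For $N\ge1$, the sector spanned by $|e,N-2\rangle$, $|f,N-1\rangle$ and $|g,N\rangle$ is invariant. The first vector is absent when $N=1$. Put $r=g_1^2/g_2^2$ and

$$
\Omega_N^2=g_1^2(N-1)+g_2^2N,\qquad \Lambda_N=\sqrt{\delta^2/4+\Omega_N^2},
$$
$$
\epsilon_N=\frac{\delta}{2\Lambda_N},\qquad x_N=\frac{g_1^2(N-1)}{\Omega_N^2},\qquad y_N=1-x_N.\tag{2}
$$

The vector $\sqrt{x_N}|e,N-2\rangle+\sqrt{y_N}|g,N\rangle$ couples to $|f,N-1\rangle$ with strength $\Omega_N$. The orthogonal combination is annihilated by $H$. With $\chi=e^{-i\delta t/2}$ and $\theta_N=\Lambda_Nt$, define

$$
u_N=\chi(\cos\theta_N+i\epsilon_N\sin\theta_N),\qquad v_N=\sqrt{1-\epsilon_N^2}\,\sin\theta_N,\tag{3}
$$

and set $x_0=v_0=0$, $y_0=u_0=1$. With $\ell_e=2$, $\ell_f=1$, $\ell_g=0$, the known solution [5,15] is

$$
U|j,n\rangle=\sum_kK_{jk}(n)\,|k,n+\ell_j-\ell_k\rangle .
$$

In the order $e,f,g$,

$$
K(n)=\begin{pmatrix}
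1+x_{n+2}(u_{n+2}-1)&-i\chi\sqrt{x_{n+2}}\,v_{n+2}&\sqrt{x_{n+2}y_{n+2}}\,(u_{n+2}-1)\\
-i\chi\sqrt{x_{n+1}}\,v_{n+1}&\chi^2u_{n+1}^*&-i\chi\sqrt{y_{n+1}}\,v_{n+1}\\
\sqrt{x_ny_n}\,(u_n-1)&-i\chi\sqrt{y_n}\,v_n&1+y_n(u_n-1)
\end{pmatrix}.\tag{4}
$$

We abbreviate $a=K_{ee}$, $b=K_{gg}$ and $c=K_{ff}$.

The atoms 1, 2 and the cavities 3, 4 start in arbitrary pure states,

$$
|\Psi\rangle=|\phi\rangle_{12}|\psi\rangle_{34},\qquad
|\phi\rangle_{12}=\sum_j (A|j\rangle_1)\,|j\rangle_2,\qquad \operatorname{Tr}AA^\dagger=1.\tag{5}
$$

Atom 2 then interacts with cavity 3 for a time $t$. Let $\sigma$ be the initial reduced state of cavity 3 and $p_n=\sigma_{nn}$. Brackets $\langle\cdot\rangle$ denote averages over $p_n$.

Incommensurate Rabi frequencies make Jaynes–Cummings dynamics quasiperiodic [16]. We exploit this through Kronecker's theorem [17]: if $\nu_1,\dots,\nu_k$ are linearly independent over $\mathbb Q$, the points $(\nu_1t,\dots,\nu_kt)$ with $t\ge0$ are dense modulo $2\pi$.

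We call the parameters *admissible* in either of the following cases.

**(A)** The numbers $\Lambda_1,\Lambda_2,\dots$, together with $\delta$ if $\delta\neq0$, are linearly independent over $\mathbb Q$.

**(B)** $g_1=g_2=g$, the ratio $D=\delta/g$ is an integer, and the nonzero numbers among $D^2$, $D^2+4$, $D^2+12$, $D^2+20$, $D^2+28$ have distinct squarefree parts.

For given couplings, (A) holds for all but countably many $\delta$. Indeed, the $\Lambda_N$ have distinct branch points as functions of $\delta$, so no nontrivial rational relation holds identically. By analyticity, each relation has at most countably many solutions. The same argument gives (A) at $\delta=0$ for all but countably many $r$.

Two distinct integers that are at least $X$ and have the same squarefree part differ by more than $2\sqrt X$, since $k(l+1)^2-kl^2>2\sqrt{kl^2}$. Hence (B) holds for every $D\ge14$. By inspection it also holds for $D=0,3,10$. It therefore covers all seven detunings plotted in [5].

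## 3. Entropy

### Reduced density operator

Tracing out the cavities gives

$$
\rho_{12}=(A\otimes I)J(A^\dagger\otimes I),\qquad
J_{jk,j'k'}=\sum\sigma_{nn'}K_{jk}(n)K_{j'k'}(n')^*.\tag{6}
$$

The sum runs over $n+\ell_j-\ell_k=n'+\ell_{j'}-\ell_{k'}$. Here $J$ is the Choi matrix [18] of the channel acting on atom 2, and $\operatorname{Tr}_2J=I$. The atomic and field entropies both equal $S=-\operatorname{Tr}\rho_{12}\ln\rho_{12}$.

The following entries of $J$ depend on $\sigma$ only through $p_n$:

$$
P_{jk}=\langle|K_{jk}|^2\rangle,\qquad
G_{eg}=\langle ab^*\rangle,\quad G_{ef}=\langle ac^*\rangle,\quad G_{gf}=\langle bc^*\rangle,
$$
$$
L_e=\langle K_{ef}K_{fg}^*\rangle=\langle\sqrt{x_{n+2}y_{n+1}}\,v_{n+2}v_{n+1}\rangle,
$$
$$
L_g=\langle K_{gf}K_{fe}^*\rangle=\langle\sqrt{y_nx_{n+1}}\,v_nv_{n+1}\rangle.\tag{7}
$$

The $P_{jk}$ form the diagonal of $J$ and satisfy $\sum_kP_{jk}=1$. If $\sigma$ is diagonal, the entries (7) and their conjugates are the only ones that can be nonzero.

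Let $S_{\max}$ be the supremum of $S$ over $t\ge0$ and over all states (5) with $\langle n\rangle\le\bar n$. Write $z_+=\max(z,0)$.

**Theorem.** *Let $\bar n\to\infty$ along a sequence of admissible parameters with $\delta^2/(g_2^2\bar n)\to0$ and $\bar n(r-1)\to\kappa\in\mathbb R$. Then*

$$
S_{\max}=\ln9-\frac{(2-3\kappa)_+^2+o(1)}{324\,\bar n^2}.\tag{8}
$$

*In particular, for $g_1=g_2$ and any fixed admissible detuning,*

$$
S_{\max}=\ln 9-\frac{1+o(1)}{81\,\bar n^2}.\tag{9}
$$

We first prove the upper bound, which does not need admissibility. We then construct states that meet it.

### Upper bound

Take any sequence of allowed states and times. Subsequences on which $S$ stays away from $\ln 9$ satisfy the bound trivially, so we may assume $S\to\ln9$. Then $\rho_{12}\to I/9$. Expanding the entropy in the eigenvalues gives

$$
\ln9-S=\left(\tfrac92+o(1)\right)\|\rho_{12}-I/9\|_2^2,\tag{10}
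$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. By (6),

$$
\rho_{12}-\frac I9=(A\otimes I)\Big(J-\frac I3\Big)(A^\dagger\otimes I)+\Big(AA^\dagger-\frac I3\Big)\otimes\frac I3 .\tag{11}
$$

The two terms are orthogonal, because the first has zero partial trace over atom 2. Moreover $AA^\dagger=\operatorname{Tr}_2\rho_{12}\to I/3$, so all singular values of $A$ tend to $1/\sqrt3$. It follows that $J\to I/3$ and

$$
\ln9-S\ge\left(\tfrac12-o(1)\right)\|J-I/3\|_2^2\ge\left(\tfrac14-o(1)\right)\Delta^2,\qquad \Delta=P_{fg}-P_{fe}.\tag{12}
$$

The last step keeps only two diagonal entries of $J-I/3$.

The quantity $\Delta$ is the excess of emission over absorption from the middle level. Equation (4) gives

$$
\Delta=\langle v_{n+1}^2h(n)\rangle,\qquad
h(n)=\frac{n+1-rn}{n+1+rn}=\frac{1-r}{1+r}+\frac{2r}{(1+r)[1+(1+r)n]}.\tag{13}
$$

Put $Q=\langle v_{n+1}^2\rangle=1-P_{ff}$, which tends to $2/3$. The function $h$ is convex and decreasing, and $\langle nv_{n+1}^2\rangle\le\bar n$. Jensen's inequality therefore gives

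$$
\Delta\ge Q\,h(\bar n/Q)=\frac{2-3\kappa+o(1)}{9\bar n}.\tag{14}
$$

Equations (12) and (14) prove the upper bound in (8).

### A limiting solution

For the lower bound we take

$$
|\phi\rangle=\frac{|e,e\rangle+|f,f\rangle+|g,g\rangle}{\sqrt3},\qquad
|\psi\rangle=\sum_n\sqrt{p_n}\,|n\rangle_3|n\rangle_4.\tag{15}
$$

Then $\sigma$ is diagonal and $\rho_{12}=J/3$. For now we treat $\chi$ and the $\theta_N$ as free phases. They will be realized by an interaction time at the end. Fix

$$
\chi=1,\qquad\theta_1=\theta_2=\pi,\qquad\theta_3=\theta_4=0.\tag{16}
$$

For $r=1$, this determines the first two rows of the table below.

For large photon numbers, consider first the limiting values $x_N=1/2$ and $\epsilon_N=0$. Equation (4) becomes

$$
a=\frac{1+\cos\theta_{n+2}}2,\qquad b=\frac{1+\cos\theta_n}2,\qquad c=\cos\theta_{n+1},
$$
$$
K_{eg}=a-1,\qquad K_{ge}=b-1.\tag{17}
$$

We use four such components, labelled $i=1,\dots,4$.

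| Component | Weight | $a$ | $b$ | $c$ | $K_{eg}^2$ | $K_{ge}^2$ |
|---|---|---|---|---|---|---|
| $n=1$ | $7/72$ | $1$ | $-1$ | $-1$ | $0$ | $0$ |
| $n=2$ | $1/8$ | $1$ | $-1/3$ | $1$ | $0$ | $8/9$ |
| $i=1$ | $1/9$ | $1/4$ | $1/2$ | $-1$ | $9/16$ | $1/4$ |
| $i=2$ | $1/3$ | $1/4$ | $1/2$ | $0$ | $9/16$ | $1/4$ |
| $i=3$ | $1/6$ | $1/2$ | $1/2+1/\sqrt{12}$ | $0$ | $1/4$ | $(1-b)^2$ |
| $i=4$ | $1/6$ | $1/2$ | $1/2-1/\sqrt{12}$ | $0$ | $1/4$ | $(1-b)^2$ |

Summing the rows in consecutive pairs gives

$$
\begin{aligned}
P_{ee}&=\tfrac29+\tfrac1{36}+\tfrac1{12}=\tfrac13,&\qquad G_{eg}&=-\tfrac5{36}+\tfrac1{18}+\tfrac1{12}=0,\\
P_{eg}&=0+\tfrac14+\tfrac1{12}=\tfrac13,& G_{ef}&=\tfrac1{36}-\tfrac1{36}+0=0,\\
P_{gg}=P_{ge}&=\tfrac19+\tfrac19+\tfrac19=\tfrac13,& G_{gf}&=\tfrac1{18}-\tfrac1{18}+0=0,\\
P_{ff}&=\tfrac29+\tfrac19+0=\tfrac13.
\end{aligned}\tag{18}
$$

These are the values required by $J=I/3$.

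### Finite photon numbers

We must also cancel $L_e$ and $L_g$ and correct the errors in (17). Split each component $i$ among eight photon numbers $n$, one for each sign triple $s=(s_e,s_f,s_g)\in\{\pm1\}^3$. For that photon number set

$$
\theta_{n+2}=s_e\xi_i,\qquad\theta_n=s_g\zeta_i,\qquad
\theta_{n+1}=\begin{cases}s_f\pi,&i=1,\\ s_f\pi/2,&i=2,3,4.\end{cases}\tag{19}
$$

Component 1 uses $n=m,m+3,\dots,m+21$. The other three use $n=M,M+3,\dots,M+69$. For $m>4$ and $M>m+23$, they occupy two disjoint blocks of 24 and 72 sectors, and no phase is assigned twice.

Give each photon number the probability $w_i/8$, where

$$
w_1=\tfrac19+\mu,\qquad w_2=\tfrac13-\mu,\qquad w_3=w_4=\tfrac16.
$$

In component 2, multiply this probability by $1+\tau_es_es_f+\tau_gs_gs_f$. The weights $p_1=7/72$ and $p_2=1/8$ are unchanged, and the total is 1.

The adjustable variables are $z=(\xi_1,\dots,\xi_4,\zeta_1,\dots,\zeta_4,\mu,\tau_e,\tau_g)$. Let $z_0$ be the point with $\mu=\tau_e=\tau_g=0$ and with the angles in $(0,\pi)$ that reproduce the table.

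Let $\eta$ collect $x_2$ and the values of $x_N,\epsilon_N$ in the 96 large sectors. Let $\eta_0$ be the point $x_2=1/3$, $x_N=1/2$, $\epsilon_N=0$. Consider the map

$$
F(z,\eta)=(P_{ee},P_{eg},P_{gg},P_{ge},\operatorname{Re}G_{eg},\operatorname{Re}G_{ef},\operatorname{Re}G_{gf},P_{ff},L_e,L_g),\tag{20}
$$

which is smooth near $(z_0,\eta_0)$. At $\eta=\eta_0$, summing over the signs gives its last three components as

$$
P_{ff}=\tfrac13+\mu,\qquad L_e=\tfrac12w_2\tau_e\sin\xi_2,\qquad L_g=\tfrac12w_2\tau_g\sin\zeta_2.\tag{21}
$$

Together with (18), this shows that $F(z_0,\eta_0)$ equals

$$
F_0=(\tfrac13,\tfrac13,\tfrac13,\tfrac13,0,0,0,\tfrac13,0,0).
$$

**Lemma.** *For all $(\eta,Y)$ near $(\eta_0,F_0)$, the equation $F(z,\eta)=Y$ has a solution with positive probabilities. This solution tends to $z_0$ as $(\eta,Y)\to(\eta_0,F_0)$.*

*Proof.* By the implicit function theorem, it suffices to show that $\partial F/\partial z$ has rank 10 at $(z_0,\eta_0)$. We may use $a_i,b_i$ from (17) as coordinates in place of $\xi_i,\zeta_i$.

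Up to additive constants, the first seven components of $F$ are the $w_i$-weighted sums of

$$
a_i^2,\quad(1-a_i)^2,\quad b_i^2,\quad(1-b_i)^2,\quad a_ib_i,\quad a_ic_i,\quad b_ic_i.
$$

Suppose that their combination with coefficients $k_1,\dots,k_7$ has zero derivative in every $a_i$ and $b_i$. Then, for $i=1,\dots,4$,

$$
2(k_1+k_2)a_i-2k_2+k_5b_i+k_6c_i=0,
$$
$$
2(k_3+k_4)b_i-2k_4+k_5a_i+k_7c_i=0.
$$

The four vectors $(1,a_i,b_i,c_i)$ are linearly independent, because only $c_1$ is nonzero and the points $(a_i,b_i)$ for $i=2,3,4$ are not collinear. Hence all the $k_l$ vanish, and the first seven components have rank 7 in the angles.

By (21), the last three components have zero derivatives in the angles at $z_0$ and have rank 3 in $(\mu,\tau_e,\tau_g)$. The total rank is 10. ∎

### Lower bound

Fix $0<\lambda<3/2$. Put $\gamma=\delta^2/(g_2^2\bar n)+1/\bar n$, which tends to zero, and choose

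$$
m=\gamma^{1/4}\bar n+O(1),\qquad M=\lambda\bar n+O(1).\tag{22}
$$

We need $\Lambda_1,\dots,\Lambda_4$, the 96 large frequencies and $\delta$ (if nonzero) to be rationally independent. In case (A) this is automatic.

In case (B), $4\Lambda_N^2/g^2=D^2+8N-4$. Square roots of positive integers with distinct squarefree parts are rationally independent [19]. By the spacing bound of Section 2, any $30\times72$ consecutive sectors far enough out have distinct squarefree parts. When a block is chosen, at most 29 squarefree parts are already in use, so one of the 30 runs of 72 sectors avoids them all. Both blocks can thus be chosen in turn within the $O(1)$ freedom of (22).

We have $m\to\infty$, $m=o(\bar n)$, $r\to1$ and $\epsilon_m\le\delta/(2g_2\sqrt m)=O(\gamma^{3/8})$. Hence $\eta\to\eta_0$, and for large $\bar n$ the lemma lets us impose $F=F_0$ exactly. The mean photon number is $(2\lambda/3+o(1))\bar n$, which is eventually below $\bar n$.

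The only remaining deviations of $J$ from $I/3$ are $\Delta$ and the imaginary parts of the three $G$'s.

The patterns $s$ and $-s$ have equal probabilities. If $x_N$ and $\epsilon_N$ were constant on each block, these patterns would give conjugate values of $a,b,c$, and the imaginary parts would cancel. From (2), $dx_N/dN=O(N^{-2})$ and $d\epsilon_N/dN=O(\epsilon_N/N)$. Since $a,b,c$ are polynomials in $x_N,\epsilon_N$ with bounded coefficients,

$$
\operatorname{Im}G=O(m^{-2}+\epsilon_m/m)=O(\bar n^{-3/2}+\gamma^{1/8}/\bar n)=o(1/\bar n).\tag{23}
$$

Only components 2, 3 and 4 have $v_{n+1}\ne0$, and $Q=2/3$ exactly. Equation (13) then gives

$$
\Delta=\frac{\lambda^{-1}-\kappa+o(1)}{3\bar n},\qquad P_{fg}=\frac13+\frac\Delta2,\qquad P_{fe}=\frac13-\frac\Delta2.
$$

Thus $\|J-I/3\|_2^2=\Delta^2/2+o(\bar n^{-2})$. Since $\rho_{12}=J/3$, Eq. (10) yields

$$
\ln9-S=\frac{(\lambda^{-1}-\kappa)^2+o(1)}{36\,\bar n^2}.\tag{24}
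$$

For each $\bar n$, Kronecker's theorem supplies times at which the finitely many phases (16) and (19) are approximated arbitrarily well. The entropy is continuous in these phases, so $S_{\max}$ is at least the value of $S$ in (24). Finally,

$$
\inf_{0<\lambda<3/2}\frac{(\lambda^{-1}-\kappa)^2}{36}=\frac{(2-3\kappa)_+^2}{324}.
$$

This completes the proof of the theorem. ∎

## 4. Analytical results and discussion

### Complete swapping

If $S=\ln9$, the final state is $\frac13\sum_{j,k}|j,k\rangle_{12}|\Phi_{jk}\rangle_{34}$ with nine orthonormal field states. No correlation remains between the atoms, and each is maximally entangled with its own qutrit encoded in the pair of cavities. Equal couplings mark the threshold for this complete swapping.

*If $g_1\le g_2$, then $S<\ln9$ for all states, times and detunings. There is an $r_0>1$ such that, at $\delta=0$ and for all but countably many $r\in(1,r_0)$, a state (15) with finitely many photon numbers gives $S=\ln9$ at a finite time.*

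By (11), $S=\ln9$ forces $J=I/3$, and hence $Q=2/3$ and $\Delta=0$. For $r\le1$ we have $h(n)>0$ for every $n$, which contradicts (13). This proves the first statement.

For the second, let $\delta=0$ and let $r>1$ satisfy (A). The $G$'s are then real at all times. For the states (15), $J$ is therefore determined by $(F,\Delta)\in\mathbb R^{11}$.

Choose $N_0$ and $r_0$ so that the lemma applies whenever $1<r<r_0$ and all large sectors exceed $N_0$. Decrease $r_0$ until both blocks fit between $N_0$ and $1/(r_0-1)$. Since $h(n)$ changes sign at $n=1/(r-1)$, the lemma provides three kinds of distributions with assigned phases:

- one with $F=F_0$ and $\Delta>0$, whose blocks lie below $1/(r-1)$;
- one with $F=F_0$ and $\Delta<0$, whose blocks lie above $1/(r-1)$;
- twenty with $F=F_0\pm\varepsilon\mathbf e_l$, where $\mathbf e_1,\dots,\mathbf e_{10}$ are the coordinate vectors and $\varepsilon>0$ is small.

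Every nonzero linear functional is larger at one of these 22 points than at $(F_0,0)$. Hence $(F_0,0)$ lies in the interior of their convex hull.

Choose all the blocks mutually disjoint. The 22 phase assignments then overlap only in (16), where they agree. By Kronecker's theorem, a single finite time approximates them all so well that $(F_0,0)$ stays in the convex hull of the actual data. At a fixed time, $(F,\Delta)$ is linear in $p_n$. A suitable mixture of the 22 distributions, inserted in (15), therefore gives $J=I/3$ exactly.

### A one-photon component is necessary

The states of Section 3 combine very large photon numbers with a one-photon component. Both features are forced.

*If $g_1=g_2$ and $S\to\ln9$ along any sequence of states, times and detunings, then $\langle n\rangle\to\infty$ and $\liminf p_1\ge1/45$.*

As before, $J\to I/3$. The first assertion follows from $\Delta\ge Qh(\langle n\rangle/Q)$, with $h(n)=1/(2n+1)$, $\Delta\to0$ and $Q\to2/3$.

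For the second, Eq. (4) gives

$$
|K_{eg}|^2=\frac{n+2}{n+1}|1-a|^2,\qquad |K_{ge}|^2=\frac{n-1}{n}|1-b|^2,
$$

where the second formula holds for $n\ge1$, and $b=1$ at $n=0$. Define

$$
W_n=\tfrac34|a|^2+\tfrac32|K_{eg}|^2+2|K_{ge}|^2+3\operatorname{Re}ab^*.
$$

For $n\ne1$,

$$
W_n\ge\tfrac34|a|^2+\tfrac32|1-a|^2+|1-b|^2+3\operatorname{Re}ab^*
=\tfrac32+\left|1-\tfrac32a-b\right|^2\ge\tfrac32.\tag{25}
$$

For $n=1$ we have $W_1\ge\frac34|a|^2-3|a|\ge-\frac94$. Hence $\langle W\rangle\ge\frac32-\frac{15}4p_1$. On the other hand, $J\to I/3$ implies $\langle W\rangle\to\frac14+\frac12+\frac23=\frac{17}{12}$. This gives $\liminf p_1\ge1/45$.

Coherent fields and two-mode squeezed vacua have $p_1\to0$ at high intensity. For equal couplings their entropy therefore stays bounded away from $\ln9$.

### Effect of the detuning

Equation (9) does not contain $\delta$. The detuning instead sets the photon number at which this regime begins. Put

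$$
Z=(g_1^2+g_2^2)(\bar n+2),\qquad B=\frac{Z}{\delta^2/4+Z}.
$$

*For arbitrary couplings and detuning with $B\le4/9$,*

$$
S_{\max}\le-(1-B)\ln\frac{1-B}5-B\ln\frac B4.\tag{26}
$$

To prove this, write $U=U_0+U_1$, where $U_1$ contains the transitions into and out of $f$. On sector $N$, the norm of $U_1$ is $|v_N|\le\Omega_N/\Lambda_N$. The mean of $N$ is at most $\bar n+2$, and $\Omega_N^2\le(g_1^2+g_2^2)N$. Jensen's inequality gives $\|U_1\Psi\|^2\le B$.

The part $U_0$ acts on atom 2 through only five operators: $|f\rangle\langle f|$ and $|j\rangle\langle k|$ with $j,k\in\{e,g\}$. Hence $\rho_{12}$ has weight $B'\le B$ outside some five-dimensional subspace. Removing the coherences between this subspace and its complement cannot lower the entropy. This gives (26) with $B'$ in place of $B$, and the right side is increasing on $[0,4/9]$.

The limit $\ln5$ of (26) as $B\to0$ is sharp for $g_1=g_2=g$. Take

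$$
t=\frac{\pi\delta}{4g^2},\qquad A=\operatorname{diag}\left(\sqrt{2/5},\sqrt{1/5},\sqrt{2/5}\right),
$$

and the field state (15) with $p_n=1/4$ for $n=m,\dots,m+3$. As $\delta/g\to\infty$ at fixed $m$, we have $v_N\to0$ and $u_N\to e^{i(2N-1)\pi/4}$. Writing $u$ for this limit at $N=n$, we obtain

$$
a=\frac{1-u}2,\qquad b=\frac{1+u}2,\qquad c=-i\chi^2u^*,
$$

up to errors $O(1/m)$. Since $\langle u\rangle=\langle u^2\rangle=0$, all three $G$'s vanish as $m\to\infty$. In the same limit $P_{ee}=P_{eg}=P_{ge}=P_{gg}=1/2$ and $P_{ff}=1$, so $\rho_{12}$ has five eigenvalues $1/5$.

For equal couplings and $\bar n\to\infty$, we have therefore shown

$$
S_{\max}\to\begin{cases}\ln5,&\text{if }\ \bar ng^2/\delta^2\to0,\\[2pt]
\ln9,&\text{if }\ \delta^2/(\bar ng^2)\to0\ \text{ with }\delta\text{ admissible}.\end{cases}\tag{27}
$$

### The period

We return to the states of [5],

$$
|\phi\rangle=\alpha_1|g,e\rangle+\beta_1|e,g\rangle,\qquad|\psi\rangle=\alpha_2|2,0\rangle+\beta_2|0,2\rangle,
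$$

with all four amplitudes nonzero. They occupy the sectors $N=0,2,4$.

At all times $\langle e,g|\rho_{12}|e,g\rangle\ge|\beta_1\beta_2|^2>0$. Also, $|g,g\rangle$ is an eigenvector of $\rho_{12}$ with eigenvalue

$$
|\alpha_1|^2\left(|\beta_2|^2x_2y_2|u_2-1|^2+|\alpha_2|^2x_4y_4|u_4-1|^2\right).
$$

Thus $S(t)=0$ forces $u_2=u_4=1$. With $\omega_N=\Lambda_N-\delta/2$,

$$
u_N=\tfrac12(1+\epsilon_N)e^{i\omega_Nt}+\tfrac12(1-\epsilon_N)e^{-i(\omega_N+\delta)t},
$$

so $u_2=u_4=1$ exactly when $\omega_2t$, $\omega_4t$ and $\delta t$ all lie in $2\pi\mathbb Z$. In that case $U(t)$ is the identity on all three sectors. Hence the entropy is either periodic, with its first positive zero as the least period, or positive for all $t>0$.

For $g_1=g_2=g$, put $q=\omega_4/\omega_2$. Solving $\omega_2(\omega_2+\delta)=3g^2$ and $\omega_4(\omega_4+\delta)=7g^2$ gives

$$
\frac\delta{\omega_2}=\frac{3q^2-7}{7-3q},\qquad
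\omega_2=g\sqrt{\frac{7-3q}{q(q-1)}},\qquad\sqrt{7/3}\le q<7/3.
$$

*The entropy is therefore periodic precisely at the dense set of detunings*

$$
\delta=\frac{(3q^2-7)\,g}{\sqrt{q(q-1)(7-3q)}},\qquad q\in\mathbb Q\cap\left(\sqrt{7/3},\,7/3\right).\tag{28}
$$

*Its least period is $2\pi k/\omega_2$, where $k$ is the least common denominator of $q$ and $(3q^2-7)/(7-3q)$.*

For example, $q=2$ gives $\delta=5g/\sqrt2$ and the period $2\sqrt2\pi/g$. Rational parametrizations of this kind were used for full revivals of the two-level model in [20].

The periods seen in [5] are approximate. They agree with the period $T_0=2\pi\delta/g^2$ of the effective two-photon Hamiltonian [15]. For integer $\delta/g\ge1$ we have $\delta T_0\in2\pi\mathbb Z$ and

$$
\omega_NT_0=2\pi(2N-1)-2\pi\omega_N^2/g^2,\qquad\omega_N\le(2N-1)g^2/\delta.
$$

Hence $\|U(t+T_0)\Psi-U(t)\Psi\|\le98\pi g^2/\delta^2$ for all $t$. For $g=1\,\mu\mathrm s^{-1}$ and $\delta/g=50,100,150,200$, the values of $T_0$ are 314, 628, 942 and 1257 μs. The values read from the plots in [5] are 316, 630, 941 and 1257 μs.

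## 5. Concluding remarks

One passage of a ladder atom can bring the atom–field entropy arbitrarily close to $\ln9$ (3.17 bits), whereas the states of [5] give at most $\ln6$ (2.58 bits). For equal couplings, the least possible deficit is asymptotically $1/(81\bar n^2)$. It comes from the difference between the emission factor $n+1$ and the absorption factor $n$ at the middle level. At resonance, a small generic excess of $g_1$ over $g_2$ compensates this difference and permits complete swapping.

These results concern the lossless model (1). Kronecker's theorem gives no bound on the interaction times that approach $\ln9$, and they may be very long. We have not determined the optimum at the countably many inadmissible detunings, or the crossover in (27) when $\bar n$ is comparable to $\delta^2/g^2$.
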